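\documentclass[a4paper,11pt,fleqn]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\p}{\partial}
\newcommand{\C}{\mathbb C}
\newcommand{\n}{\mathfrak n}
\newcommand{\s}{\mathfrak s}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\ad}{\operatorname{ad}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
{\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}}

\begin{document}

\par\noindent{\LARGE\bf Liouville theorem for scalar linear\\ partial differential equations\par}

\vspace{8mm}\par\noindent\hspace*{10mm}\parbox{140mm}{\small
We prove an analogue of Liouville's theorem on conformal maps for all scalar linear partial differential equations with analytic coefficients.
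The order, the number~$n$ of independent variables and the degeneracy of the symbol are arbitrary.
The essential Lie invariance algebra is infinite-dimensional only if, in suitable complex variables,
the equation involves~$x_1$ as a mere parameter or takes the form $\p_1Qu=0$, where $Q$ involves neither~$x_1$ nor~$\p_1$.
For every other equation, essential symmetries and admissible transformations are determined at a general point
by their jets of order $\max\{2,\lfloor(n-1)/2\rfloor\}$, and this order is optimal for each $n\geqslant4$.
The dimension of the essential algebra is therefore bounded in terms of~$n$ alone.
We show that its maximum grows exponentially with~$n$ and, for $n\geqslant9$, is not attained by the Laplace equation.
}\par\vspace{5mm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

The group classification of linear partial differential equations began with Lie's paper~\cite{Lie}
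on second-order equations in two independent variables.
After the linear superposition of solutions is factored out, the symmetry algebra of such an equation is finite-dimensional,
with two exceptions: ordinary differential equations with a parameter, and equations similar to $u_{xy}=0$.
For second-order equations with nondegenerate symbols in $n\geqslant3$ variables,
Ovsiannikov~\cite{Ovs} related the symmetries to conformal motions of a metric.
Liouville's theorem and its extension to curved metrics then show that each symmetry is determined by its 2-jet
and that the dimension of the algebra is at most
\begin{gather}\label{eq:Conformal}
\tfrac12(n+1)(n+2)+1.
\end{gather}
This value is attained by the Laplace equation.

In the framework of Opanasenko and Popovych~\cite[Section~2.2]{OP},
the objects to be classified for a class of linear equations are these \emph{essential} Lie invariance algebras.
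Two questions precede any such classification. Which equations have finite-dimensional essential algebras? How large can these algebras be?
Answers have been obtained class by class, e.g., for ordinary differential equations~\cite{BPS}
and for (1+1)-dimensional evolution equations~\cite{BP,OP}.
The general form of symmetries of linear equations was studied in~\cite{Bluman,Gray,SS},
and the equivalence problem for operators of arbitrary order was solved in~\cite{LY} under regularity assumptions on the principal symbol.
The main difficulty lies with degenerate symbols.
For Kolmogorov and Fokker--Planck equations, and especially for ultraparabolic ones~\cite{KBP},
the principal symbol admits an infinite-dimensional algebra, and all the rigidity comes from lower-order terms.

In the present paper, we consider all scalar linear equations with analytic coefficients at once.
We prove that Lie's two exceptions, suitably interpreted, are the only ones in every order and in every dimension.
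For any other equation in $n$ variables, an essential symmetry is determined at a general point by its jet of order
\begin{gather}\label{eq:kn}
k_n:=\max\big\{2,\lfloor(n-1)/2\rfloor\big\},
\end{gather}
whatever the order of the equation is (Theorem~\ref{thm:Main}).
Thus, Liouville's 2-jet determination holds for all these equations if $n\leqslant6$.
It fails from $n=7$ on, since the value~\eqref{eq:kn} is optimal for every $n\geqslant4$.
For the greatest finite dimension~$D(n)$ of essential algebras of equations in $n\geqslant3$ variables, we obtain
\begin{gather}\label{eq:Bounds}
F_{n+1}+n+3\leqslant D(n)\leqslant(n+1)\binom{n+k_n}{n},
\end{gather}
where $F_1=F_2=1$, $F_3=2$, \dots\ are the Fibonacci numbers.
Both sides grow exponentially, and the left-hand side exceeds~\eqref{eq:Conformal} for $n\geqslant9$.
To the best of our knowledge, even the finiteness of~$D(n)$ has not been established in the literature for general~$n$.

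Several earlier ideas enter the proof.
Nilpotent approximation goes back to Tanaka~\cite{Tanaka} and to Rothschild and Stein~\cite{RS},
and Kruglikov~\cite{Kruglikov} estimated symmetry algebras via weighted symbols of determining equations.
We combine this technique with a passage to the classical limit, choosing the weights by linear programming.
The propagation of multiplicities along chains of curves is familiar from the theory of Fano varieties~\cite{HM,Nadel};
here bicharacteristics replace rational curves.
For parabolic geometries, 2-jet determination was studied by Kruglikov and The~\cite{KT}.
Lie algebras of Fibonacci dimension built from Hankel minors were discovered by Doubrov and Zelenko~\cite{DZ}
as symmetry algebras of rank-three distributions.
The algebra behind our lower bound is of their kind, and our contribution at this point is its realization by a scalar linear equation.

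The basic notions are collected in Section~\ref{sec:Basic}.
In Section~\ref{sec:Models}, we associate with an equation a left-invariant Hamiltonian on a nilpotent Lie group.
Symmetries of such Hamiltonians are studied in Section~\ref{sec:SymModels}, and the main theorem is derived in Section~\ref{sec:Main}.
Section~\ref{sec:Large} concerns its optimality and the dimensions of essential algebras.
The results and a remaining question are discussed in Section~\ref{sec:Conclusion}.

\section{Essential Lie symmetries of linear equations}\label{sec:Basic}

Let $P=\sum_{|\alpha|\leqslant r}a_\alpha(x)\p^\alpha$ be an operator of order $r\geqslant1$
with holomorphic coefficients on a domain $\Omega\subseteq\C^n$, and let $\mathcal L_P$ denote the equation $Pu=0$.
Equations with real analytic coefficients are treated via complexification.

\subsection{Symmetry operators and admissible transformations}

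We identify the vector field $X-f(x)u\p_u$, where $X$ is a vector field in~$x$, with the operator $S=X+f$.
It is a Lie symmetry of~$\mathcal L_P$ if and only if
\begin{gather}\label{eq:Det}
[P,S]=\lambda P\quad\mbox{for a function}\ \lambda.
\end{gather}
More precisely, the \emph{determining equations} state that all $2\times2$ minors of the matrix formed by the coefficients of~$[P,S]$ and~$P$ vanish.
They are linear differential equations for the coefficients of~$S$.
At a fixed point, their holomorphic solutions constitute the essential Lie invariance algebra~$\mathfrak g^{\rm ess}_P$,
and their formal power series solutions constitute the algebra $\hat{\mathfrak g}_P\supseteq\mathfrak g^{\rm ess}_P$ of \emph{formal symmetries}.
The \emph{multiplicity} $\mult_xS$ is the least order of vanishing at~$x$ of the $n+1$ coefficients of~$S$.

By a \emph{transformation} we mean a change of variables
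\begin{gather}\label{eq:Trans}
\tilde x=\varphi(x),\quad u=\beta(x)\tilde u,\qquad \beta\det(\p\varphi/\p x)\ne0,
\end{gather}
combined with multiplying the equation by a function $\gamma(x)\ne0$.
It replaces~$P$ by $\tilde P=\gamma P\beta$, written in the coordinates~$\tilde x$, and preserves multiplicities of symmetries.

\begin{definition}
The equation~$\mathcal L_P$ is called \emph{exceptional} if, near some point of~$\Omega$, a transformation reduces~$P$ to one of the following forms:
\begin{enumerate}\itemsep=0ex
\item[(E1)] an operator that does not involve~$\p_1$ (its coefficients may depend on~$x_1$);
\item[(E2)] $\p_1Q$, where the operator~$Q$ involves neither~$x_1$ nor~$\p_1$.
\end{enumerate}
\end{definition}

These forms admit the symmetries $f(x_1)$ and $f(x_1)\p_1$, respectively, with an arbitrary function~$f$.
The Laplace equation in the plane is of type~(E2).

\subsection{Generic points}

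Let $K$ be the differential field generated over~$\mathbb Q$ by the coefficients~$a_\alpha$.
A point $o\in\Omega$ is called \emph{generic} if every differential polynomial in the~$a_\alpha$ over~$\mathbb Q$
that vanishes at~$o$ vanishes identically.
There are only countably many such polynomials, so generic points are dense by the Baire theorem.
The evaluation at a generic point is a field embedding $K\to\C$. In particular, it preserves ranks of matrices.

We use Seidenberg's embedding theorem~\cite{Seidenberg} in the form given in~\cite[Theorem~1]{PPR}:
\emph{if $K$ is a countably generated differential field of meromorphic functions on a domain in~$\C^n$,
then any finitely generated differential field extension of~$K$ embeds over~$K$ into the field of meromorphic functions on a subdomain.}

\begin{lemma}\label{lem:Formal}
Suppose that $P$ reduces to the form~{\rm(E1)} (resp.~{\rm(E2)}) by a holomorphic transformation near some point or by a formal transformation at a generic point.
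Then it reduces to this form by a holomorphic transformation near each point of a dense open subset of~$\Omega$.
\end{lemma}

\begin{proof}
Let $\tilde\p_1,\dots,\tilde\p_n$ be the frame dual to ${\rm d}\varphi_1,\dots,{\rm d}\varphi_n$.
The form~(E1) is characterized by the identity $[\tilde P,\varphi_1]=0$,
and the form~(E2) by the identities $[\tilde P,\tilde\p_1]=0$ and $[\tilde P,\varphi_1\tilde\p_1]=\tilde P$.
These are algebraic differential equations for $(\varphi,\beta,\gamma)$ over~$K$.
By assumption, they have a solution with $\beta\gamma\det(\p\varphi/\p x)\ne0$ in a differential field extension of~$K$.
Seidenberg's theorem, applied to an arbitrary subdomain of~$\Omega$, gives a holomorphic solution near a point of this subdomain.
\end{proof}

\section{Nilpotent models of linear equations}\label{sec:Models}

\subsection{Choice of weights}

A \emph{weighted frame} is a frame $X_1,\dots,X_n$ with coefficients in~$K$ together with positive numbers $w_1,\dots,w_n$ such that
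\begin{gather}\label{eq:Frame}
[X_i,X_j]=\sum_lc_{ij}^lX_l,\quad\mbox{where}\quad c_{ij}^l=0\quad\mbox{if}\quad w_l>w_i+w_j.
\end{gather}
Keeping only the terms with $w_l=w_i+w_j$, we obtain a graded nilpotent Lie algebra~$\n_K$ over~$K$.

Fix $h\geqslant0$, and assign the degree $w_i+h$ to~$X_i$ and the degree zero to the elements of~$K$.
Interchanging two frame fields in a product creates shorter terms whose degree is lower by at least~$h$.
Interchanging a frame field and a function creates a term of strictly lower degree.
Hence the degrees of the ordered monomials $X^\alpha=X_1^{\alpha_1}\cdots X_n^{\alpha_n}$ define a ring filtration of~$K[\p]$.
The associated graded ring is the enveloping algebra $U(\n_K)$ if $h=0$ and the symmetric algebra $S(\n_K)$ if $h>0$.
These objects do not change when frame fields of the same weight are linearly recombined over~$K$.
For $h>0$, the leading part $p\in S(\n_K)$ of~$P$ is called its \emph{weighted symbol}.

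Given a vector space~$V$ and $q\in S(V)$, let $W(q)$ be the least subspace of~$V$ with $q\in S(W(q))$.
It is the annihilator of $\{\theta\in V^*\mid\p_\theta q=0\}$.
Thus, it is compatible with field extensions, it is graded if $q$ is weighted homogeneous,
and $W(q_1q_2)=W(q_1)+W(q_2)$ for nonzero~$q_1$ and~$q_2$.

\begin{lemma}\label{lem:Weights}
If $P$ does not reduce to the form~{\rm(E1)}, then there are a weighted frame with integer weights and a positive integer~$h$
such that $W(p)$ generates the Lie algebra~$\n_K$.
\end{lemma}

\begin{proof}
Set $h=1$. Let $\mathcal W$ be the set of $w\in[1,\infty)^n$ that are the weights of some weighted frame in which $P$ has degree at most~$2r$.
The coordinate frame shows that $(1,\dots,1)\in\mathcal W$.
For a fixed frame, write $P=\sum_{|\alpha|\leqslant r}b_\alpha X^\alpha$.
The conditions on~$w$ are nonstrict linear inequalities with integer coefficients,
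and they depend only on which of the~$c_{ij}^l$ and~$b_\alpha$ are nonzero.
Therefore, $\mathcal W$ is a finite union of closed rational polyhedra.

The set~$\mathcal W$ is bounded. Indeed, renumber the frame so that $w_1\leqslant\dots\leqslant w_n$. We have $w_1\leqslant2r$ since $r\geqslant1$.
If $w_{l+1}>\max\{2w_l,2r\}$ for some~$l$, then $X_1,\dots,X_l$ span an involutive distribution, and $P$ involves only these fields.
The Frobenius theorem then gives the form~(E1), which is excluded.

Hence $w_1+\dots+w_n$ attains its maximum on~$\mathcal W$ at a rational point.
Take a corresponding frame, and let $p$ be the (possibly zero) part of~$P$ of degree~$2r$.
Suppose that $W(p)$ generates a proper subalgebra.
This subalgebra is graded, and $\n_K$ is nilpotent, so it lies in a graded hyperplane $\n'\supseteq[\n_K,\n_K]$.
After recombining frame fields of one weight, $\n'$ is spanned by all the basis elements except one, say~$X_l$.
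Then $w_l<w_i+w_j$ whenever $c_{ij}^l\ne0$, and each monomial of~$P$ that contains~$X_l$ has degree less than~$2r$.
We can thus slightly increase~$w_l$ within~$\mathcal W$, contrary to the maximality.
So $W(p)$ generates~$\n_K$. In particular, $p\ne0$ is the weighted symbol.
It remains to multiply~$w$ and~$h$ by a common denominator.
\end{proof}

For the heat operator $\p_t-\p_x^2$, for example, the weighted symbol with $w_x=h=1$ and $w_t=3$ retains both terms.

\subsection{Initial forms of symmetries}\label{sec:Initial}

Fix any weighted frame and any~$h$ with the properties stated in Lemma~\ref{lem:Weights}, and a generic point~$o$.
Let $\n=\n_K\otimes_K\C$, where $K$ is embedded in~$\C$ by evaluation at~$o$, and regard~$p$ as an element of~$S(\n)$.

Introduce coordinates centered at~$o$ by flowing successively along $X_1,\dots,X_n$ for the times $x_1,\dots,x_n$.
Then $\p^\alpha f(0)=(X^\alpha f)(o)$ for every function~$f$. Give~$x_i$ the weight~$w_i$.
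A series~$f$ contains only monomials of weight at least~$m$ if and only if $(Af)(o)=0$ for all products~$A$ of frame fields of total weight less than~$m$.
Consequently, $X_i$ lowers weights by at most~$w_i$.
Its part that lowers them by exactly~$w_i$ has the form
\[
\hat X_i=\p_i+\sum_{w_j>w_i}g_{ij}(x)\p_j
\]
with polynomials~$g_{ij}$ of weight $w_j-w_i$.
These fields form a frame on~$\C^n$, satisfy the commutation relations of~$\n$, and are complete since they are triangular.
They thus identify~$\C^n$ with the simply connected group~$N$ of~$\n$, with the unit~$0$, and~$\n$ with the left-invariant fields on~$N$.
By~$\mathfrak t$ we denote the algebra of right-invariant fields. It is also spanned by homogeneous polynomial fields that lower weights.

We regard vector fields as fiberwise linear functions on~$T^*N$, with the Poisson bracket normalized by $\{\xi_i,x_j\}=\delta_{ij}$.
The functions~$\zeta_i$ corresponding to~$\hat X_i$ give the trivialization $T^*N=N\times\n^*$, and $p$ becomes the left-invariant Hamiltonian~$p(\zeta)$.
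Its symmetry algebra is
\[
\s:=\Big\{s=f_0+\sum_{i=1}^nf_i\zeta_i\ \Big|\ f_0,\dots,f_n\in\C[x],\ \ \{s,p\}\ \mbox{is divisible by}\ p\Big\}.
\]
We set $X_s:=\sum_{i\geqslant1}f_i\hat X_i$ and define $\mult_xs$ as for operators.
Any $Y\in\mathfrak t$ commutes with all~$\zeta_i$. Therefore, $\mathfrak t\subseteq\s$, and $\{Y,s\}$ is obtained by applying~$Y$ to each coefficient of~$s$.

Operators with coefficients in~$\C[[x]]$ are filtered by setting $\deg x_i=-w_i$ and $\deg\p_i=\deg\xi_i=w_i+h$.
The terms of the highest degree in a nonzero operator~$A$ give its \emph{initial form} $\ini A\in\C[x,\xi]$.
By the Leibniz rule, $\ini(AB)=\ini A\,\ini B$,
the degree of $[A,B]$ is at most $\deg A+\deg B-h$, and its part of this degree is $\{\ini A,\ini B\}$.
We have $\ini X_i=\zeta_i$, $\ini P=p$ and $\mult_0\ini S\geqslant\mult_oS$.
Let $\mathfrak h$ be the span of the initial forms of the formal symmetries of~$\mathcal L_P$ at~$o$.
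Each nonzero homogeneous element of~$\mathfrak h$ is itself such an initial form.

\begin{lemma}\label{lem:Initial}
The space~$\mathfrak h$ is a graded subalgebra of~$\s$, and $\{\mathfrak t,\mathfrak h\}\subseteq\mathfrak h$.
\end{lemma}

\begin{proof}
The first claim follows from~\eqref{eq:Det} and the above rules, since $\lambda\in\C[[x]]$ at a generic point.

Write $S=f_0+\sum_{i\geqslant1}f_iX_i$.
Let $\mathcal M$ be the left $K[\p]$-module of linear differential expressions in $f_0,\dots,f_n$ over~$K$,
and let $J$ be its submodule generated by the determining equations.
Give the basis element $X^\alpha f_i$ the weight $w\cdot\alpha-d_i$, where $d_0=0$ and $d_i=w_i+h$ for $i\geqslant1$.
The parts of the highest weight of elements of~$J$ span a left submodule~$\bar J$ of $U(\n_K)^{n+1}$.

The operator~$S$ is a formal symmetry if and only if all expressions from~$J$ vanish on it at~$o$.
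The value of $X^\alpha f_i$ at~$o$ is $\alpha!$ times the coefficient of~$x^\alpha$ in~$f_i$.
Choose a $K$-basis of~$J$ whose leading parts form a basis of~$\bar J$.
These parts remain independent after evaluation at~$o$.
We thus have a linear system in echelon form for the Taylor coefficients of~$S$, which can be solved weight by weight.
It follows that $f_0+\sum f_i\zeta_i$ belongs to~$\mathfrak h$ if and only if $(\bar Af)(0)=0$ for all $\bar A\in\bar J$,
where $\bar A$ is interpreted as a left-invariant operator on~$N$.
As $\bar J$ is a left module, this condition means that $\bar Af=0$ on the entire group~$N$ for all $\bar A\in\bar J$.
It is then preserved by right-invariant fields.
\end{proof}

\section{Symmetries of nilpotent models}\label{sec:SymModels}

In this section we only use that $p$ is weighted homogeneous and that $W(p)$ generates~$\n$.
All factors of~$p$ are weighted homogeneous as well.
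A derivation of a polynomial ring that preserves the ideal~$(p)$ preserves~$(q)$ for each factor~$q$ of~$p$.
Hence $\{s,q\}\in(q)$ for all $s\in\s$.

If $f$ is a function of~$x$ and $\{f,q\}\in(q)$, then $\{f,q\}=0$ since this bracket has a lower degree in~$\zeta$ than~$q$.
This means that $W(q)$ annihilates~$f$. In particular, the only functions of~$x$ in~$\s$ are constants.

\subsection{Split factors}

Let $v\in\n$ be a linear factor of~$p$, and write $p=v^ap'$ with $p'$ not divisible by~$v$. Proportional factors are not distinguished.
We call~$v$ \emph{split} if $\{v,p'\}=0$ and $W(p')$ generates a proper subalgebra~$\n'$ of~$\n$.
In this case, $\ad v$ preserves~$W(p')$ and hence~$\n'$. So $\C v+\n'$ is a subalgebra containing~$W(p)$, and $\n'$ is an ideal of codimension one.
Let $\chi_v\colon N\to\C$ be the homomorphism with $v\chi_v=1$ and $\n'\chi_v=0$.
If $v'$ is another split factor, then $v'\in W(p')$, whence $v'\chi_v=0$.
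Moreover, $\{v,v'\}$ is a multiple of~$v'$ and therefore vanishes by nilpotency. The space
\[
\s_0:=\{s\in\s\mid X_s\chi_v\ \mbox{is constant for each split factor}\ v\}
\]
is a subalgebra of~$\s$ containing~$\mathfrak t$.

\begin{lemma}\label{lem:Split}
Any $s\in\s$ can be represented as $s=s_0+\sum_vf_v(\chi_v)v$, where $s_0\in\s_0$, $v$~runs through the split factors, and $f_v$ are polynomials.
Here the multiplicity of each summand at~$0$ is at least $\mult_0s$.
\end{lemma}

\begin{proof}
The function $f(\chi_v)v$ commutes with~$p'$, and its bracket with~$v$ is divisible by~$v$. Thus it belongs to~$\s$.
Since $\{\chi_v,p'\}=0$ and $\{s,p'\}\in(p')$, the Jacobi identity gives $\{X_s\chi_v,p'\}\in(p')$.
Hence $\n'$ annihilates $X_s\chi_v$, i.e., $X_s\chi_v=f_v(\chi_v)$ for a polynomial~$f_v$.
The vector field of $s_0:=s-\sum_vf_v(\chi_v)v$ annihilates all~$\chi_v$.
The claim on multiplicities follows from the definition of~$f_v$.
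\end{proof}

\subsection{Propagation of multiplicities}

For an irreducible factor~$q$ of~$p$, let $Z_q$ be the smooth part of the hypersurface $q=0$ in~$\n^*$.
The trajectories $(y(t),\zeta(t))$ of the Hamiltonian~$q$ in $N\times Z_q$ are called \emph{bicharacteristics}, and the curves~$y(t)$ are called \emph{rays}.
We consider only short trajectories. The velocity of a ray is ${\rm d}q(\zeta(t))\in\n\setminus\{0\}$.
The restriction of $s\in\s$ to $N\times Z_q$ is invariant under the local Hamiltonian flow of~$q$, which gives the following property.
\begin{itemize}
\item[$(*)$] If $\mult_xs\geqslant j$, then the restriction of~$s$ to $N\times Z_q$ vanishes to order at least~$j$
at each point of each bicharacteristic starting over~$x$.
\end{itemize}

For a fixed nonzero $s\in\s$, consider the algebraic sets $\Sigma_j:=\{x\in N\mid\mult_xs\geqslant j\}$.
Suppose that $j\geqslant1$ and $\Sigma_j\ne\varnothing$, and let $\Sigma$ be the smooth part of a component of~$\Sigma_j$ of the greatest dimension.
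The vectors ${\rm d}q(\zeta)$, $\zeta\in Z_q$, span~$W(q)$ because $\p_\theta q$ can vanish on~$Z_q$ only if it is zero.
As $W(p)$ generates~$\n$ and $\dim\Sigma<n$, not all fields from~$W(p)$ are tangent to~$\Sigma$.
Hence there are a factor~$q$ and a point $(x,\zeta)\in\Sigma\times Z_q$ with ${\rm d}q(\zeta)\notin T_x\Sigma$.
Here $\zeta$ can be taken in any dense open subset of~$Z_q$.
The bicharacteristics through the points of $\Sigma\times Z_q$ near~$(x,\zeta)$ sweep out a manifold~$\Gamma_j$.
For its projection $\pi\colon\Gamma_j\to N$, we have
\begin{gather}\label{eq:Gamma}
\dim\Gamma_j=\dim\Sigma_j+n,\qquad \operatorname{rank}_{(x,\zeta)}\pi=\dim\Sigma_j+1.
\end{gather}

\begin{lemma}\label{lem:Finite}
The algebra~$\s_0$ is finite-dimensional.
\end{lemma}

\begin{proof}
Let $0\ne s\in\s_0$ and $c:=\max\{2,n\}$. We show that $\pi(\Gamma_j)\subseteq\Sigma_{j-c}$ if $j>c$ and $\Sigma_j\ne\varnothing$.
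Then $\dim\Sigma_{j-c}>\dim\Sigma_j$ by~\eqref{eq:Gamma}, and so $\Sigma_{nc+1}=\varnothing$.
The elements of~$\s_0$ are thus determined by their $nc$-jets at~$0$.

Suppose first that $q$ is nonlinear. Then $Z_q$ does not lie in an affine hyperplane,
and we can assume that its second fundamental form is nonzero at all the points under consideration.
At such a point, the restriction of a nonzero affine function to~$Z_q$ vanishes to order at most two.
Let $(y,\zeta')\in\Gamma_j$ and $|\alpha|\leqslant j-3$.
By~$(*)$, the restriction of the affine function $\p_x^\alpha s(y,\cdot)$ to~$Z_q$ vanishes at~$\zeta'$ to order at least three.
This function is therefore zero, and $\mult_ys\geqslant j-2$.

Now let $q=v$ be linear, and let $\ell$ be the integral curve of~$v$ through a point $x\in\Sigma_j$.
Include~$v$ in a homogeneous basis of~$\n$ and write $s=gv+s_1$, where $s_1$ does not involve~$v$.
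The Hamiltonian flow of~$v$ maps fibers of $N\times Z_v\to N$ onto fibers. So $(*)$ gives $\mult s_1\geqslant j$ along~$\ell$, and it remains to estimate~$g$.

If $v$ is split, then the constant $X_s\chi_v=g+X_{s_1}\chi_v$ vanishes at~$x$. Hence $\mult g\geqslant j$ along~$\ell$.

If $v$ is not split, we use the condition $\{s,p'\}\in(p')$, which reads
\begin{gather}\label{eq:Congr}
g\{v,p'\}-\sum_i(\hat X_ig)\,v\frac{\p p'}{\p\zeta_i}\equiv-\{s_1,p'\}\pmod{p'}.
\end{gather}
This is an equality of functions on~$N$ with values in the graded space $\C[\zeta]/(p')$.
Its right-hand side has multiplicity at least $j-1$ along~$\ell$.
If $w(v)$ is the weight of~$v$, then the weighted degrees of $\{v,p'\}$ and of $v\,\p p'/\p\zeta_i$ are $\deg p'+w(v)$ and $\deg p'+w(v)-w_i$, respectively.

Suppose that $\{v,p'\}\ne0$. This bracket is not a constant multiple of~$p'$, and its ordinary degree does not exceed that of~$p'$.
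So it is nonzero modulo~$p'$, and the component of~\eqref{eq:Congr} of degree $\deg p'+w(v)$ gives $\mult g\geqslant j-1$ along~$\ell$.

Suppose finally that $\{v,p'\}=0$. Then $W(p')$ generates~$\n$.
The kernel of the linear map $\theta\mapsto v\,\p_\theta p'\bmod p'$ is the annihilator of~$W(p')$.
Hence \eqref{eq:Congr} gives $\mult(Yg)\geqslant j-1$ along~$\ell$ for all $Y\in W(p')$.
The field~$v$ is a linear combination of commutators of length at most~$n$ of such fields~$Y$, and so $\mult(vg)\geqslant j-n$ along~$\ell$.
In coordinates straightening~$v$, all derivatives of~$g$ of order less than $j-n$ are then constant along~$\ell$.
They vanish at~$x$, and thus $\mult g\geqslant j-n$ along~$\ell$.
\end{proof}

\subsection{Sharp estimate of multiplicities}

Lemma~\ref{lem:Finite} allows us to use the structure theory of Lie algebras. Let $\mathfrak r$ be the nilradical of~$\s_0$.

\begin{lemma}\label{lem:Nil}
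(i) If $s\in\s_0$ and $\mult_0s\geqslant3$, then $s\in\mathfrak r$.

(ii) If $s\in\mathfrak r$ and $\mult_xs\geqslant j$, then $\mult s\geqslant j-1$ along each ray starting at~$x$.
For rays of linear factors, $\mult s\geqslant j$.
\end{lemma}

\begin{proof}
(i) Filter~$\s_0$ by multiplicity at~$0$.
The operator $\ad s$ raises the multiplicity by at least two, and $\ad s'$ lowers it by at most one for any $s'\in\s_0$.
Hence both $\ad s$ and $\ad s\,\ad s'$ are nilpotent.
So $s$ lies in the kernel of the Killing form, which is a solvable ideal.
An ad-nilpotent element of the radical belongs to the nilradical.

(ii) The algebra $\mathfrak q:=\mathfrak r+\mathfrak t$ is solvable and is spanned by ad-nilpotent elements. By Lie's theorem, it is nilpotent.
The fields~$X_s$, $s\in\mathfrak q$, act transitively.
Near~$x$, this action is therefore equivalent to the infinitesimal action of a unipotent algebraic group on a homogeneous space,
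which is an affine variety.
Each~$X_s$ acts locally nilpotently on its regular functions, and these functions include local coordinates at~$x$.
This has the following consequence.
\begin{itemize}
\item[$(**)$] If $s\in\mathfrak q$, $X_s(x)=0$ and $X_s$ is tangent to a smooth curve germ through~$x$, then $X_s$ vanishes on this curve.
\end{itemize}
Indeed, otherwise $X_s$ restricts to a field $g(t)\p_t$ with $g(0)=0$ and $g\not\equiv0$.
This field maps nonconstant function germs to nonconstant ones, which contradicts the local nilpotency.

Let $s\in\mathfrak r$. If $q=v$ is linear and $\mult_xs\geqslant1$, then $(*)$ implies that $s(y,\cdot)$ is proportional to~$v$ at each point~$y$ of the ray.
By~$(**)$, it is zero.
If $q$ is nonlinear and $\mult_xs\geqslant2$, then $(*)$ implies that the affine function $s(y(t),\cdot)$ vanishes at~$\zeta(t)$
and that its differential $X_s(y(t))$ annihilates $T_{\zeta(t)}Z_q$.
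Thus, $X_s(y(t))$ is proportional to ${\rm d}q(\zeta(t))=\dot y(t)$. By~$(**)$, again $s(y(t),\cdot)=0$.

The general statement follows by applying these two cases to iterated brackets of~$s$ with elements of~$\mathfrak t$.
These brackets lie in the ideal~$\mathfrak r$,
and $\mult_ys\geqslant m$ if and only if all of them with fewer than~$m$ elements of~$\mathfrak t$ vanish on the fiber over~$y$.
\end{proof}

\begin{proposition}\label{pro:Sharp}
If $0\ne s\in\s_0$ and $k:=\mult_0s\geqslant3$, then $n\geqslant2k+1$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:Nil}(i), $s\in\mathfrak r$. We claim that
\begin{gather}\label{eq:Step}
\dim\Sigma_{j-1}\geqslant\dim\Sigma_j+2,\quad j=1,\dots,k.
\end{gather}
In view of~\eqref{eq:Gamma}, the image under~$\pi$ of a neighborhood of~$(x,\zeta)$ in~$\Gamma_j$ cannot lie in~$\Sigma_j$.
Lemma~\ref{lem:Nil}(ii) then shows that the factor~$q$ defining~$\Gamma_j$ is nonlinear and that $\pi(\Gamma_j)\subseteq\Sigma_{j-1}$.
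If \eqref{eq:Step} fails, then $\pi$ has the constant rank $\dim\Sigma_j+1$ near~$(x,\zeta)$.
Its fibers there have dimension $n-1$, i.e., they are open in~$Z_q$.
By~$(*)$, the affine functions $\p_x^\alpha s(y,\cdot)$ with $|\alpha|<j$ vanish on these fibers.
No nonempty open subset of~$Z_q$ lies in an affine hyperplane, so these functions are zero.
Thus the image does lie in~$\Sigma_j$. This contradiction proves~\eqref{eq:Step}.

Since $\Sigma_0=N$, we obtain $n\geqslant2k+\dim\Sigma_k$.
Choose $z\in\mathfrak q$ such that $X_z$ is a nonzero central element of the nilpotent algebra $\{X_{s'}\mid s'\in\mathfrak q\}$.
The field~$X_z$ commutes with~$\mathfrak t$ and hence vanishes nowhere.
The bracket $\{z,s\}$ is a function of~$x$ belonging to~$\s$, so it is constant. It vanishes at~$0$ because $k\geqslant2$.
Therefore, the flow of~$z$, which is affine on fibers and covers the flow of~$X_z$, preserves~$s$.
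The orbit of~$X_z$ through~$0$ thus lies in~$\Sigma_k$, and $\dim\Sigma_k\geqslant1$.
\end{proof}

\section{Liouville theorem for linear equations}\label{sec:Main}

The model of a nonexceptional equation may have split factors, as is the case for $u_{xy}=u$.
The next lemma shows that the corresponding symmetries of high multiplicity do not come from the equation itself.
We keep the setting of Section~\ref{sec:Initial}.

\begin{lemma}\label{lem:Witt}
If $\mathfrak h$ contains a nonzero element $s=\sum_vf_v(\chi_v)v$ with $\mult_0s\geqslant3$, then $P$ reduces to the form~{\rm(E2)}.
\end{lemma}

\begin{proof}
Fix a split factor~$v$ for which the polynomial $f:=f_v$ has degree $d\geqslant3$, and set $\chi:=\chi_v$.
Let $Y\in\mathfrak t$ coincide with~$v$ at~$0$. Then $\{Y,s\}=f'(\chi)v$.
Iterating and using Lemma~\ref{lem:Initial}, we obtain $\chi^jv\in\mathfrak h$ for $j<d$.
The element $\{\chi^2v,s\}=(\chi^2f'-2\chi f)v$ of~$\mathfrak h$ has degree $d+1$ in~$\chi$, and so $\chi^3v\in\mathfrak h$ as well.
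Choose formal symmetries $T$, $E$ and~$R$ with the initial forms $v$, $\chi v$ and~$\chi^3v$, respectively.

The vector field of~$E$ vanishes at~$o$.
Its linear part is block triangular with respect to the weights and has the same diagonal blocks as that of~$\chi v$.
Its eigenvalues are thus $1,0,\dots,0$.
By the Poincar\'e--Dulac theorem, in suitable formal coordinates $(x,y)$, where now $x$ is a single variable and $y=(y_1,\dots,y_{n-1})$,
this field commutes with~$x\p_x$ and differs from it by a field with nilpotent linear part.
It acts invertibly on $x\C[[x,y]]$. Hence a formal rescaling of~$u$ makes the zero-order term of~$E$ independent of~$x$.
Then $\ad(x\p_x)$ is the semisimple part of $\ad E$ on every finite jet space of operators of bounded order.
Any $\ad E$-invariant space of such operators that is closed in the formal topology
therefore contains the homogeneous components of its elements with respect to $\ad(x\p_x)$.
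We apply this to $\hat{\mathfrak g}_P$ and to $\C[[x,y]]P$.

Since $\{\chi v,v\}=-v$ and $\{\chi v,\chi^3v\}=2\chi^3v$,
we can replace~$T$ and~$R$ by their components with the eigenvalues~$-1$ and~$2$ without changing their initial forms.
Then $T=b(y)\p_x$, where $b(0)\ne0$ because the vector field of~$T$ is nonzero at~$o$.
Replacing~$x$ by $x/b(y)$, which preserves~$x\p_x$, we get
\[
T=\p_x,\qquad R=c(y)x^3\p_x+x^2B\ne0,
\]
where $B$ is an operator in~$y$ of order at most one.

Some homogeneous component of~$P$ is an invertible multiple of~$P$, so we can assume that $P$ is homogeneous.
The multiplier~$\lambda$ in $[P,\p_x]=\lambda P$ is then homogeneous of degree~$-1$ in~$x$, and hence it is zero.
Therefore, $P=\p_x^aQ$, where $a\geqslant0$ and $Q\ne0$ is an operator in~$y$.
If $a=0$, then $x$ is a formal symmetry, and its initial form is a nonconstant function in~$\s$, which is impossible.

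Suppose that $a\geqslant2$. The operator $PR=(R+\lambda)P$ contains no terms with fewer than~$a$ derivatives with respect to~$x$.
The coefficients of $x\p_x^{a-1}$ and~$\p_x^{a-2}$ in~$PR$ give
\[
Q\circ\big(3(a-1)c+2B\big)=0,\qquad Q\circ\big((a-2)c+B\big)=0.
\]
The ring of operators has no zero divisors. It follows that $(a+1)c=0$ and $B=0$, contrary to $R\ne0$.
Thus $a=1$, and Lemma~\ref{lem:Formal} completes the proof.
\end{proof}

\begin{theorem}\label{thm:Main}
Let $\mathcal L_P$ be a scalar linear equation of arbitrary positive order with holomorphic coefficients on a domain $\Omega\subseteq\C^n$,
and let $k_n=\max\{2,\lfloor(n-1)/2\rfloor\}$.

(i) If $\mathcal L_P$ is exceptional, then near each point of a dense open subset of~$\Omega$ it reduces to the form~{\rm(E1)} or~{\rm(E2)},
and the algebra~$\mathfrak g^{\rm ess}_P$ is infinite-dimensional there.

(ii) If $\mathcal L_P$ is not exceptional, then there is a holomorphic function $\delta\not\equiv0$ on~$\Omega$ such that
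at each point where $\delta\ne0$, every formal symmetry of~$\mathcal L_P$ is determined by the $k_n$-jets of its coefficients.
Moreover, at every point of~$\Omega$,
\[
\dim\mathfrak g^{\rm ess}_P\leqslant(n+1)\binom{n+k_n}{n}.
\]
\end{theorem}

\begin{proof}
Item~(i) follows from Lemma~\ref{lem:Formal}.

For~(ii), choose weights by Lemma~\ref{lem:Weights} and fix a generic point~$o$.
Suppose that $S$ is a nonzero formal symmetry with $\mult_oS>k_n$, and decompose $s=\ini S$ according to Lemma~\ref{lem:Split}.
If $s_0\ne0$, then its multiplicity~$k$ satisfies $k\geqslant3$ and $2k\geqslant n$, which contradicts Proposition~\ref{pro:Sharp}.
So $s_0=0$. Then $\mathcal L_P$ is exceptional by Lemma~\ref{lem:Witt}, which is again a contradiction.

Thus, formal symmetries at~$o$ are determined by their $k_n$-jets.
In the notation of the proof of Lemma~\ref{lem:Initial}, $\hat{\mathfrak g}_P$ is the dual space of $(\mathcal M/J)\otimes_K\C$.
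Hence $\mathcal M/J$ is spanned over~$K$ by the derivatives of order at most~$k_n$ of the coefficients of~$S$.
In other words, the determining equations have finitely many differential consequences
that linearly express all the derivatives of order $k_n+1$ via lower-order ones.
Let $\delta$ be a common denominator of the elements of~$K$ occurring in these consequences and in their derivation.
At a point where $\delta\ne0$, they determine all Taylor coefficients of a formal symmetry from its $k_n$-jet.

Finally, finitely many linearly independent holomorphic symmetries at any point of~$\Omega$ remain independent at a nearby point where $\delta\ne0$.
Their number does not exceed the dimension of the space of $k_n$-jets of $n+1$ functions.
\end{proof}

The same rigidity holds for admissible transformations in any class of nonexceptional equations.

\begin{corollary}\label{cor:Groupoid}
Let $\mathcal L_P$ be nonexceptional and $\delta(x)\ne0$.
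If two transformations~\eqref{eq:Trans} map~$\mathcal L_P$ to the same equation and their functions $(\varphi,\beta)$ have the same $k_n$-jets at~$x$,
then these functions coincide near~$x$.
\end{corollary}

\begin{proof}
Composing one transformation with the inverse of the other, we obtain a symmetry transformation whose $k_n$-jet at~$x$ is that of the identity.
It acts unipotently on each finite jet space of functions.
Hence it acts on formal series as~${\rm e}^S$, where $S$ is a formal first-order operator with $\mult_xS>k_n$.
The Taylor coefficients of ${\rm e}^{tS}P{\rm e}^{-tS}$ are polynomials in~$t$.
This operator is proportional to~$P$ for all integer~$t$ and therefore for all~$t$.
So $S$ is a formal symmetry, and $S=0$.
\end{proof}

\begin{remark}
For a nonexceptional equation with $n\geqslant2$, the algebra~$\mathfrak g^{\rm ess}_P$ and the linear superposition of solutions exhaust all Lie symmetries,
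cf.~\cite{Bluman}. This also follows from Theorem~\ref{thm:Main}.
If $\xi(x,u)\cdot\p_x+\eta(x,u)\p_u$ is a Lie symmetry, then the linearization
$\eta_u-\xi_u\cdot u_x-\xi\cdot\p_x$ of its characteristic at any solution~$u$ belongs to~$\mathfrak g^{\rm ess}_P$.
Vary~$u$ in the direction of an arbitrary solution~$f$.
The functions~$\xi_uf$ stay in a finite-dimensional space, whereas the solution space is infinite-dimensional. Hence $\xi_u=0$.
The same argument for~$\eta_{uu}f$ then gives $\eta_{uu}=0$.
\end{remark}

\begin{remark}
Some points have to be excluded in Theorem~\ref{thm:Main}(ii).
The equation $xu_{xx}=(m-1)u_x$ admits the operator $x^{m+1}\p_x-mx^m$, which has multiplicity~$m$ at the origin.
The restriction to scalar equations is needed as well.
The system $u_{xx}=0$, $\p_x^rv=0$ admits the vector fields $(x-x_0)^{r-2}u\p_v$ for all~$x_0$,
so the required jet order grows with the order of the system.
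\end{remark}

\section{Equations with large essential Lie invariance algebras}\label{sec:Large}

\subsection{Kolmogorov-type equations with Fibonacci symmetry}

For $n\geqslant3$ and $d:=n-2$, consider the following equation in the variables $(t,z,y_1,\dots,y_d)$:
\begin{gather}\label{eq:Fib}
u_t=\sum_{j=1}^{d}jt^{j-1}u_{zy_j}.
\end{gather}
It has the form of a Kolmogorov equation whose matrix of second-order coefficients is indefinite and of rank two.
The use of Hankel minors below parallels~\cite[Section~3]{DZ}.

\begin{proposition}\label{pro:Fib}
The equation~\eqref{eq:Fib} is not exceptional, and the dimension of its essential Lie invariance algebra is at least $F_{n+1}+n+3$.
For each point, this algebra contains an element whose multiplicity at this point equals $\lfloor(n-1)/2\rfloor$.
\end{proposition}

\begin{proof}
Here $P=\p_t-\p_zV$ with $V:=\sum_jjt^{j-1}\p_{y_j}$.
A function commuting with~$P$ is annihilated by $\p_z$, $V$ and~$\p_t$.
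The commutators of~$\p_t$ with~$V$ generate all the directions~$\p_{y_j}$, so this function is constant. This excludes~(E1).
In the form~(E2), $Q$ would be a first-order operator in at least two variables.
A nonconstant first integral of its vector field would commute with~$P$, so (E2) is excluded too.

The operators
\[
W_0=\p_z,\qquad W_j=y_j+t^j\p_z,\quad j=1,\dots,d,
\]
are algebraically independent and commute with each other and with~$P$.
For $1\leqslant k\leqslant n/2$, consider the Hankel matrix $(W_{i+j})$ with $0\leqslant i<k$ and $0\leqslant j<n-k$.
The coefficient of~$\p_z$ in it is the matrix $(t^{i+j})$ of rank one.
Hence each of its $\binom{n-k}k$ maximal minors is an operator of order at most one, and so belongs to~$\mathfrak g^{\rm ess}_P$.
In the lexicographic order with $W_0>W_1>\cdots$, the leading monomial of the minor with the columns $j_1<\dots<j_k$ is $W_{j_1}W_{j_2+1}\cdots W_{j_k+k-1}$.
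These monomials are pairwise distinct. Together with the identity operator, we obtain
\[
\sum_{0\leqslant k\leqslant n/2}\binom{n-k}k=F_{n+1}
\]
linearly independent symmetries, none of which involves~$\p_t$ or any~$\p_{y_j}$.

Further $n+3$ symmetries are $\p_{y_1},\dots,\p_{y_d}$ and
\begin{gather*}
G=z+\sum_{j=1}^dt^j\p_{y_j},\qquad
T=\p_t+\sum_{j=2}^djy_{j-1}\p_{y_j},\qquad
D_1=z\p_z-\sum_{j=1}^dy_j\p_{y_j},\\
D_2=t\p_t+\sum_{j=1}^djy_j\p_{y_j},\qquad
\Pi=t^2P+dW_1G-\sum_{j=1}^{d-1}(d-j)W_{j+1}\p_{y_j}.
\end{gather*}
Indeed, $G$, $T$ and~$D_1$ commute with~$P$, $[P,D_2]=P$, $[P,\Pi]=2tP$, and the second-order terms in~$\Pi$ cancel.
The coefficients of~$\p_t$ and then of~$\p_{y_j}$ show that all the listed operators are linearly independent.

Let $k=\lfloor(n-1)/2\rfloor$, so that $2k-1\leqslant d$.
The minor $\det(W_{i+j-1})_{i,j=1}^k$ equals $\det(y_{i+j-1})+t\,g(t,y)\p_z$, where the polynomial~$g$ is homogeneous of degree $k-1$ in~$y$.
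Its multiplicity at the origin is exactly~$k$.
The flows of $T$, $\p_z$ and~$\p_{y_j}$ preserve the equation and move the origin to any other point.
\end{proof}

\begin{theorem}\label{thm:Growth}
For each $n\geqslant4$, the jet order~$k_n$ in Theorem~\ref{thm:Main} cannot be lowered.
For $n\geqslant3$, the greatest dimension~$D(n)$ of the essential Lie invariance algebras of nonexceptional equations in $n$ variables satisfies~\eqref{eq:Bounds}.
In particular,
\[
\frac{1+\sqrt5}2\leqslant\liminf_{n\to\infty}D(n)^{1/n}\leqslant\limsup_{n\to\infty}D(n)^{1/n}\leqslant\frac{3\sqrt3}2,
\]
and $D(n)$ exceeds the value~\eqref{eq:Conformal} for all $n\geqslant9$.
\end{theorem}

\begin{proof}
For $n\geqslant5$, the optimality of~$k_n$ follows from Proposition~\ref{pro:Fib}.
For $n=4$, take the biharmonic equation $\Delta^2u=0$.
It is not exceptional since its symbol is a power of a nondegenerate irreducible quadratic form.
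It admits translations and the operator $2x_1\sum_ix_i\p_i-\big(\sum_ix_i^2\big)\p_1$, whose multiplicity at the origin is two.

The estimates~\eqref{eq:Bounds} follow from Theorem~\ref{thm:Main} and Proposition~\ref{pro:Fib}.
The binomial formula gives $\binom{n+k}n(2/3)^n(1/3)^k\leqslant1$, and $k_n\leqslant n/2$ for $n\geqslant4$, which yields the upper limit.
For $n=9$, the lower bound equals~$67$ while the value~\eqref{eq:Conformal} equals~$56$.
In passing from~$n$ to $n+1$, these two quantities increase by $F_n+1$ and by $n+2$, respectively, and $F_n>n+1$ for $n\geqslant9$.
\end{proof}

\subsection{Equations with nondegenerate symbols}

The classical bound can be exceeded only by equations with degenerate principal symbols.

\begin{proposition}\label{pro:Hessian}
Suppose that $\mathcal L_P$ is not exceptional and that the Hessian determinant of its principal symbol with respect to~$\xi$ does not vanish identically.
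Then $\dim\mathfrak g^{\rm ess}_P\leqslant\frac12(n+1)(n+2)+1$.
\end{proposition}

\begin{proof}
It suffices to estimate $\dim\mathfrak h$ at a generic point. Use the coordinate frame with $w_i=h=1$.
Then $N$ is abelian, $p$ is the principal symbol at this point, $W(p)=\n$, and the map $\xi\mapsto{\rm d}p(\xi)$ has a dense image.
We have $\s=\C\oplus\bigoplus_{j\geqslant0}\s^j$, where $\s^j$ consists of vector fields with homogeneous coefficients of degree~$j$.
For $s\in\s^j$, write $\{s,p\}=\lambda_sp$, where $\lambda_s$ is a form of degree $j-1$ in~$x$.

If $j\geqslant2$ and $\lambda_s=0$, then $s=0$.
Indeed, $s$ is then invariant under the flow $(x,\xi)\mapsto(x+t\,{\rm d}p(\xi),\xi)$ on the entire~$T^*N$.
So it vanishes to the second order at all points $({\rm d}p(\xi),\xi)$, and differentiation with respect to the fiber variables gives $X_s({\rm d}p(\xi))=0$.
In particular, $\dim\s^2\leqslant n$.

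If $s\in\s^j\cap\s_0$ with $j\geqslant3$, then $s\in\mathfrak r$.
Its partial derivatives of order $j-1$ are linear vector fields in~$\mathfrak r$. They are nilpotent, so their multipliers vanish.
Hence $\lambda_s=0$ and $s=0$.
Lemmas~\ref{lem:Split} and~\ref{lem:Witt} now give $\mathfrak h\subseteq\C\oplus\s^0\oplus\s^1\oplus\s^2$.

Choose~$\xi_0$ such that $p(\xi_0)\ne0$ and the Hessian form~$H$ of~$p$ at~$\xi_0$ is nondegenerate. Then $H(\xi_0,\xi_0)=r(r-1)p(\xi_0)\ne0$.
The orbit of~$\xi_0$ under the linear group preserving~$p$ has dimension at most $n-1$.
The stabilizer of~$\xi_0$ preserves~$H$ and thus embeds in ${\rm O}(n-1,\C)$.
Therefore, $\dim\s^1\leqslant1+\frac12n(n-1)$, and $\dim\mathfrak h\leqslant2+2n+\frac12n(n-1)$, as required.
\end{proof}

For $n\geqslant3$, this bound is attained by all powers of the Laplacian.
The Hessian condition holds for every real elliptic symbol in these dimensions.
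Indeed, if a positive form~$p$ of degree~$r$ attains its minimum~$c$ on the unit sphere at~$\xi_0$,
then its Hessian at~$\xi_0$ dominates that of $c|\xi|^r$.

\section{Conclusion}\label{sec:Conclusion}

Theorem~\ref{thm:Main} identifies all scalar linear equations with analytic coefficients whose essential Lie invariance algebras are infinite-dimensional.
For the remaining equations, it gives the optimal order of jet determination for every $n\geqslant4$.
Neither statement depends on the order of the equation.
Thus, in the group classification of any class of nonexceptional equations, the determining system can be prolonged so that
it expresses all derivatives of order $k_n+1$ via lower-order ones.
By Corollary~\ref{cor:Groupoid}, the transformations~\eqref{eq:Trans} between two given equations are likewise determined by finitely many constants,
even if the class has no normalization properties.

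We have shown that $D(n)$ grows exponentially, but we have not found its exact value or its exact growth rate.
In particular, it remains open whether the golden ratio provided by the equations~\eqref{eq:Fib} is the true rate.
Proposition~\ref{pro:Hessian} shows that for $n\geqslant9$ the extremal equations necessarily have degenerate principal symbols.

\end{document}
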